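\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\sd}{\dot{\sigma}}
\newcommand{\pd}{\dot{\phi}}
\newcommand{\Rgb}{R^{2}_{\mathrm{GB}}}

\begin{document}

\begin{center}
{\Large\bf Closed Universes in One-Loop Superstring Cosmology\\
and the\\[1mm]
Criterion for Avoiding a Singularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We determine which closed FRW solutions of the one-loop superstring
action are non-singular, for the sign of the trace anomaly that permits
a bounce. The dilaton, the modulus and the exact Dedekind coupling are
all retained. We prove that a solution is non-singular if and only if
the modulus crosses the self-dual point and its canonical momentum never
vanishes. If the dilaton stays bounded, the crossing alone suffices, and
the solution is a geodesically complete bounce with
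$a\sim|t|/\sqrt{8\ln|t|}$ at both ends. An explicit inequality on the
initial data, independent of the expansion rate, guarantees such a
bounce once the dilaton coupling is small enough. For the modulus alone,
we show that crossing is equivalent to geodesic completeness for a wide
class of convex couplings.

\section{Introduction}

One of the oldest questions in string cosmology is whether the initial
singularity survives the corrections that string theory makes to
Einstein gravity. It can be posed sharply for the one-loop action of
heterotic orbifolds \cite{AGN}, in which the Gauss-Bonnet invariant
couples to the dilaton and to a modulus. For an FRW metric this action
defines a five dimensional dynamical system, and one may ask exactly
which of its trajectories are free of singularities.

Antoniadis, Rizos and Tamvakis \cite{ART} studied the spatially flat
case, listing asymptotic forms and joining them numerically. They
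observed from the phase diagram of the modulus system that its
non-singular solutions pass through the self-dual point. Rizos and
Tamvakis \cite{RT} gave an analytic argument for a class of couplings.
Easther and Maeda \cite{EM} then added positive spatial curvature and
discovered bouncing solutions. They obtained the late time behavior from
an ansatz and mapped its basin of attraction by numerical integration.

Later studies of the closed universe mostly omit the dilaton. Kanti,
Rizos and Tamvakis \cite{KRT} examined the possible singular asymptotics
for power law couplings. They argued that these leave room for
non-singular solutions, and conjectured that the same is true of more
general couplings. Alexeyev, Toporensky and Ustiansky \cite{ATU} found
further asymptotic forms, while Sberna and Pani \cite{SP} built a closed
bounce by fitting a potential and a coupling to a prescribed expansion
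history. Global existence theorems are recent. He, Liu and Wang
\cite{HLW} proved one for a quadratic coupling, and He and Liu \cite{HL}
for an exponential one. Both concern a single field in a flat universe,
with a restricted initial Hubble rate. We know of no proof that the
bounces of Ref.~\cite{EM} exist for all time, and of no criterion that
separates them from the singular solutions.

In this paper we supply both, by purely analytic means. Two exact
identities lead to a necessary and sufficient condition for a closed
solution of the full dilaton-modulus system to be non-singular. We then
find all possible end states of a solution whose modulus is moving away
from the self-dual point, provided that the dilaton coupling stays
bounded. The asymptotic form of Easther and Maeda emerges without an
ansatz, and we prove that it is an attractor.

Next we turn to the initial conditions, and obtain an open set of
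bounces, together with bounds on their curvature. Finally, we drop the
dilaton and decide the completeness of every closed solution for a class
of convex couplings that includes all those just mentioned which have a
minimum and grow as an even power or exponentially.

\section{Action and Equations of Motion}

In the conventions of Ref.~\cite{EM}, the action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left\{\frac R2-\frac14(D\phi)^2-\frac34(D\sigma)^2
+\frac1{16}\left[\lambda e^\phi-\delta\xi(\sigma)\right]\Rgb\right\},
\end{equation}
where $\phi$ is the dilaton, $\sigma$ is the modulus, $\Rgb$ is the
Gauss-Bonnet invariant and $\xi=\ln[2e^\sigma\eta^4(ie^\sigma)]$. A
bounce requires $\delta<0$ \cite{EM}, which we assume throughout. The
physical value of $\lambda$ is positive, but we also admit $\lambda=0$.
With a prime denoting $d/d\sigma$, put
\begin{equation}
W=\frac{\delta\xi}{2},\qquad y=W',\qquad \kappa=\frac{W''}{W'},\qquad
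L=\frac{\sqrt3}{2}\lambda e^\phi,\qquad F=W-\frac{L}{\sqrt3}.
\end{equation}

The relation $\eta(i/x)=\sqrt x\,\eta(ix)$ makes $W$ even about the
self-dual point $\sigma=0$. Let $x=e^\sigma$ and
$s(x)=\sum_{j\ge1}j/(e^{2\pi jx}-1)$, which is a decreasing function.
The product formula for $\eta$ gives
\[
y=\frac{|\delta|}{2}\left[\frac{\pi x}{3}-1-8\pi xs\right],\qquad
W''-y=\frac{|\delta|}{2}\left[1-8\pi x^2\frac{ds}{dx}\right]
>\frac{|\delta|}{2}.
\]
Since $y(0)=0$, it follows that
\begin{equation}
W''>y\ge\frac{|\delta|}{2}(e^\sigma-1)\quad(\sigma\ge0),\qquad
W''\sim y\sim\frac{\pi|\delta|}{6}e^\sigma\quad(\sigma\to\infty).
\label{props}
\end{equation}
We use no other special property of $W$, so our results also cover the
approximation $y=(\pi|\delta|/3)\sinh\sigma$ of Ref.~\cite{EM}. Here
$A\sim B$ means $A/B\to1$. The letters $c$ and $C$ will denote positive
constants, which may depend on the solution.

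For the metric $ds^2=-dt^2+a^2d\Omega_3^2$, define
\begin{gather}
v=\dot a,\qquad H=\frac va,\qquad N=1+v^2,\qquad K=\frac{N}{a^2},\qquad
Q=v+\frac{v^3}{3},\\
p=\frac{a^3\sd}{2},\qquad q=\frac{a^3\pd}{2\sqrt3},\qquad
G=1-H\dot F .
\end{gather}
Then $a^3\dot F=2(yp-Lq)$ and $a^3\Rgb=24\dot Q$. If a lapse $\ell$ is
restored, the reduced Lagrangian is
\[
3a\ell-\frac{3av^2}{\ell}+\frac{a^3(\pd^2+3\sd^2)}{4\ell}
+3\dot F\,Q(v/\ell).
\]
The momentum conjugate to the modulus is $3\Pi$, where
\begin{equation}
\Pi=p+yQ .
\end{equation}
Varying, setting $\ell=1$, and using the first equation to simplify the
second, we obtain
\begin{gather}
a^4=\frac{p^2+q^2}{N}+2v(yp-Lq),\label{con}\\
\ddot F+3H\dot F=4+\frac{2Ga\dot v}{N},\label{Fdd}\\
\dot p=-y\dot Q,\qquad \dot q=L\dot Q.\label{pq}
\end{gather}
These are invariant under $t\to-t$ and under $\sigma\to-\sigma$. As in
Ref.~\cite{EM}, they may be solved for the acceleration:
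\begin{equation}
\dot v=-\frac{N\chi}{a},\qquad
\chi=\frac{4(1+h)-W''\sd^2}{2D},\qquad D=G+K^2(y^2+L^2),
\label{chi}
\end{equation}
where $h=\lambda e^\phi\pd^2/8\ge0$.

The constraint (\ref{con}) can be written as $p^2+q^2=Na^4G$, and it
forbids $p=q=0$. Hence $G>0$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\sd^2\le4KG,\qquad |1-G|\le2K\sqrt{G(y^2+L^2)}\le D,\qquad D\ge\tfrac12 ,
\label{Dbound}
\end{equation}
the last because $1\le G+D\le2D$. The flow is therefore smooth on the
whole constraint surface. All solutions will be maximally extended, to
an interval $t_-<t<t_+$.

Our first identity concerns $J=yp=a^3\dot W/2$. From (\ref{pq}) and
(\ref{chi}) we have $\dot p=a^3yK^2\chi$, so
\begin{equation}
\dot J=\frac{a^3}{2}\left[(1-\zeta)W''\sd^2+4\zeta(1+h)\right],\qquad
\zeta=\frac{K^2y^2}{D}\in[0,1).
\label{J}
\end{equation}
The right hand side vanishes only if $\sigma=\sd=0$. Thus $J$ is
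strictly increasing unless $\sigma\equiv0$. This sharpens the
observation in Ref.~\cite{EM} that $\sigma$ has at most one extremum.

Our second identity concerns $U=N(yp-Lq)-a^4v$. By (\ref{Fdd}), the time
derivative of $yp-Lq$ is $2a^3+Ga^4\dot v/N$. Since
$Ga^4+2v(yp-Lq)=a^4$, the terms containing $\dot v$ cancel in $\dot U$.
Rewriting the constraint as well, we find
\begin{equation}
\dot U=2a^3(1-v^2),\qquad p^2+q^2=a^4(1-v^2)-2vU .
\label{U}
\end{equation}

\section{Non-Singular Solutions}

We begin by showing that $K=H^2+1/a^2$ controls the evolution. If $K$ is
bounded on a finite time interval, then so are $a$, $1/a$ and $v$. By
(\ref{U}) so are $U$, $p$ and $q$, and hence both fields. The solution
stays in a compact set and can be continued. Consequently, $t_+$ can be
finite only if $K$ is unbounded.

A causal geodesic with affine parameter $\tau$ obeys
$(dt/d\tau)^2=\epsilon+P^2/a^2$, where $\epsilon$ is $0$ or $1$ and $P$
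is constant. All such geodesics are future complete if
\begin{equation}
\int^{t_+}\min(a,1)\,dt=\infty .
\label{complete}
\end{equation}
A solution with bounded $K$ therefore exists for all time, has $a$
bounded away from zero, and is causally geodesically complete. We call
it \emph{non-singular}. On any other solution the invariant
$R_{\mu\nu\rho\lambda}R^{\mu\nu\rho\lambda}=12[K^2+(\ddot a/a)^2]$ is
unbounded.

Call a solution \emph{outgoing} when $J>0$, so that $|\sigma|$ is
increasing. By (\ref{J}) it then remains outgoing. We may take
$\sigma>0$ and $p>0$, and use $\sigma$ as the independent variable.
Define
\begin{equation}
n=\frac py,\qquad M=\frac{\Pi}{y}=Q+n,\qquad b=\frac1{a^2}.
\end{equation}
Equation (\ref{pq}) and the definitions give
\begin{equation}
M'=-\kappa n,\qquad b'=-\frac vp,\qquad
\phi'=\frac{\sqrt3\,q}{p},\qquad t'=\frac{a^3}{2p}.
\label{sig}
\end{equation}

\medskip\noindent
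\emph{(a) An outgoing solution has $t_+<\infty$ if $M$ is ever
non-positive. Otherwise $K$ is bounded to the future.}

\smallskip
Since $M$ strictly decreases, in the first case $Q<M\le-c$ from some
time onward. Then $\dot a$ is bounded above by a negative constant, and
$t_+$ is finite.

If $M$ stays positive, then $-n<Q<M$. Hence $v$ is bounded above and,
because $|v|\le|Q|$,
\begin{equation}
b'<1/y .
\label{bprime}
\end{equation}
As $1/y$ is integrable at infinity, $b$ is bounded. It is now enough to
show that $n$ is bounded, since this bounds $v$ from below.

If $\sigma\to\infty$, then $\int n\,d\sigma$ converges, by (\ref{sig})
and $\kappa>1$. Since $y^2n=J$ increases, (\ref{props}) gives
$n(\sigma)\le C\int_\sigma^{\sigma+1}n\,d\sigma$, and so $n\to0$.

If $\sigma$ is bounded, $n$ can be unbounded only if $J\to\infty$. In
that case $Q=M-n\to-\infty$, so $a$ eventually decreases and lies
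between positive constants. Since $p>y|v|^3/3$, the derivative
$U'=a^6(1-v^2)/p$ is bounded, and so is $U$. The second equation of
(\ref{U}) then makes $p^2+q^2$ negative, which is impossible. This
proves (a).

\medskip\noindent
\emph{(b) If $K$ is bounded to the future, then $\sigma$ is unbounded to
the future.}

\smallskip
Suppose that both are bounded, so that $t_+=\infty$. The monotonicity of
$J$ makes $\sigma$ eventually monotone, so $\int|\sd|\,dt$ converges.
From (\ref{chi}) and (\ref{Dbound}),
\[
\frac{d}{dt}\,\mathrm{arcsinh}\,v=-\sqrt K\chi
\le\frac{\sqrt K\,W''\sd^2}{2D}\le\sqrt2\,KW''|\sd| .
\]
The total increase of $\mathrm{arcsinh}\,v$ is therefore finite. Hence
$v$ has a limit $v_\infty$, which is non-negative because $a>0$. It
follows that $Q$ has finite total variation and, by (\ref{pq}), that $p$
is bounded.

If $v_\infty=0$, let $I=\int^ta^3dt$, which diverges. Then $U\sim2I$,
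while $a^4=o(I)$ because $d(a^4)/dt=4va^3$. Thus
$\dot F=2(U+a^4v)/(Na^3)\sim4aI/a^4\to\infty$. This contradicts the
bound $F\le W\le C$.

If $v_\infty>0$, then $a\to\infty$ and the constraint requires
$q^2/N-2vLq\to+\infty$. So $q$ eventually has one sign, and $L$ is
eventually monotone. If $L$ is bounded, (\ref{pq}) shows that $q$ is
bounded, a contradiction. If $L$ increases without limit, then $q>0$.
Moreover $q=o(L)$, because $|q(t)-q(t_1)|$ is at most $L(t)$ times the
variation of $Q$ after $t_1$. Then $q^2/N-2vLq$ is eventually negative,
again a contradiction. This proves (b).

\medskip
Now consider a non-singular solution. By (b) and its time reverse, $W$
is unbounded in both directions, so $J$ changes sign at a unique time
$t_0$. The quantity $M$ is even under $\sigma\to-\sigma$ and odd under
$t\to-t$. Hence (a) requires $M>0$ after $t_0$ and $M<0$ before it.
Wherever $\sigma\ne0$, however, $M$ is smooth and
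$\dot M=-2W''n^2/a^3\le0$. It follows that $\sigma(t_0)=0$. At that time
$\Pi=p\ne0$, since otherwise $\sigma\equiv0$. At all other times
$\Pi=yM\ne0$.

Conversely, suppose that $\sigma(t_0)=0$ and that $\Pi$ never vanishes.
Then $p(t_0)\ne0$, the solution is outgoing after $t_0$, and $M=\Pi/y$
is positive there. The same holds for the time reversed solution, so (a)
bounds $K$ in both directions. We have proved the following.

\begin{result}
Let $\delta<0$ and $\lambda\ge0$. A closed FRW solution is non-singular
if and only if $\sigma$ has a zero and $\Pi$ has none. In that case it
is causally geodesically complete, and $\sigma$ runs monotonically over
the whole real line.
\end{result}

\section{Asymptotic Solutions}

Consider an outgoing solution, with $\sigma>0$, on which the dilaton
coupling $L$ is bounded to the future. We will show that as $t\to t_+$
it expands, becomes static, or collapses, in one of the following ways:
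\begin{align*}
\text{Type E:}\quad&t_+=\infty,\quad a\sim\frac{t}{\sqrt{8\ln t}},\quad
e^\sigma\sim\frac{3t^2}{\pi|\delta|},\quad \phi\to\text{constant};\\
\text{Type S:}\quad&t_+=\infty,\quad a\to a_\infty\in(0,\infty),\quad
a|\pd|\to2\sqrt3;\\
\text{Type C:}\quad&t_+<\infty,\quad a\sim c_1(t_+-t),\quad
e^\sigma\sim\frac{c_2}{(t_+-t)^2},\quad
|\phi|\sim\frac{c_3}{(t_+-t)^2}.
\end{align*}
Type E is the leading behavior found in Ref.~\cite{EM}. Type C is the
closed counterpart of the formal solution labelled $C_0$ in
Ref.~\cite{ART}.

The dilaton is controlled through $Y=q+Ln$. Equations (\ref{pq}) and
(\ref{sig}) give
\begin{equation}
Y'=\frac{\sqrt3L}{y}\,q-\kappa Ln
=\frac{\sqrt3L}{y}\,Y-L\left(\kappa+\frac{\sqrt3L}{y}\right)n .
\label{Y}
\end{equation}
Since $L/y$ is integrable, Gronwall's inequality and (\ref{sig}) imply
\begin{equation}
|Y|+|M|\le C\left(1+\int^\sigma n\,d\sigma\right).
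\label{gron}
\end{equation}

\emph{Suppose first that $M$ becomes negative}, so that $t_+<\infty$ and
$K$ is unbounded. We claim that $\sigma\to\infty$. If $\sigma$ and $J$
were both bounded, $p$ would lie between positive constants. Then
(\ref{sig}) would bound $M$, $v$ and $b$, and hence $K$. If $\sigma$
were bounded and $J\to\infty$, the monotonicity of $J$ would give
$\int^\sigma n\,d\sigma=o(n)$. By (\ref{gron}) we would have $Q\sim-n$,
$vN\sim-3n$ and $q=-Ln+o(n)$. The constraint would then read
$Na^4=-5(y^2+L^2)n^2+o(n^2)$, which is negative. This proves the claim.

At late times $|M|\ge c$, $|Q|=|M|+n$ and
$\int^\sigma n\,d\sigma\le C|M|$, so (\ref{gron}) gives $|q|\le C|Q|$.
The positivity of (\ref{con}) means that
\[
2|v|J<\frac{Jn+q^2}{N}+2|v|L|q| .
\]
Using $n\le|Q|\le|v|N$, we obtain $J\le C|Q|=C(|M|+J/y^2)$, and so
$J\le C|M|$ for large $\sigma$. Then $|M|'=\kappa J/y^2\le C|M|/y^2$,
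which bounds $M$ and hence $J$.

It follows that $J\to J_\infty>0$, that $n$ and $p$ tend to zero, and
that $v\to-c_1<0$. By (\ref{Y}), $q$ has a finite limit. From
$b'=|v|y/J$ we find $b\sim c_1y/J_\infty$, so $a\to0$ and $a^2e^\sigma$
tends to a positive constant. The limit of $q$ is not zero, since
otherwise (\ref{con}) would give $c_1J_\infty=0$. Integrating
$\dot a=v$ and $\pd=2\sqrt3\,q/a^3$ yields Type C.

\emph{Suppose instead that $M$ stays positive.} From Section~3 we know
that $K$ is bounded, $t_+=\infty$, $\sigma\to\infty$, $n\to0$ and
$\int n\,d\sigma<\infty$. Thus $v$ has a finite limit, and by (\ref{Y})
and (\ref{gron}) so does $q$. By (\ref{bprime}), $a$ tends to a limit
$a_\infty\in(0,\infty]$. The constraint and the definition of $\zeta$
give
\begin{equation}
\frac{1}{K^2y^2}\le\frac{a^4}{y^2}
\le n^2+2|v|n+\frac{q^2+2L|vq|}{y^2},\qquad
1-\zeta\le n^2+\frac{q^2+L^2}{y^2},
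\label{small}
\end{equation}
so $Ky\to\infty$ and $\zeta\to1$.

Now introduce
\[
X=\frac{y\sd^2}{2}=\frac{2yp^2}{a^6},\qquad
\gamma=\frac{q^2/N-2vLq}{a^4}.
\]
Equations (\ref{con}) and (\ref{J}) become, respectively,
\begin{equation}
(\ln a)'=\frac{va^2}{2p}=\frac{1-\gamma}{2X}-\frac{1}{4Ky},\qquad
(\ln p)'=\zeta\left[\frac{2(1+h)}{X}-\kappa\right].
\label{logs}
\end{equation}
Since $(\ln X)'=\kappa+2(\ln p)'-6(\ln a)'$, we have the exact equation
\begin{equation}
X'=\beta-\alpha X,\qquad
\alpha=\kappa(2\zeta-1)-\frac{3}{2Ky},\qquad
\beta=4\zeta(1+h)-3+3\gamma,
\label{X}
\end{equation}
in which $\alpha\to1$.

If $a_\infty$ is finite, then $v\to0$, $h$ is bounded, and $\gamma$
tends to $\gamma_\infty=\lim q^2/a^4\ge0$. So $\beta$, and therefore
$X$, eventually lies between positive constants. By (\ref{logs}),
$\ln a$ can converge only if $\gamma_\infty=1$. This is Type S.

If $a_\infty=\infty$, then $\gamma$ and $h$ tend to zero, so
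$\beta\to1$ and $X\to1$. Equation (\ref{logs}) gives $p\sim va^2$,
whence $n=2p^3/(Xa^6)\sim2v^3$. Thus $v$ tends to zero through positive
values, and $M\sim v$. Consequently
\[
(M^{-2})'=\frac{2\kappa n}{M^3}\to4,\qquad
\frac{d\sqrt y}{dt}=\kappa\sqrt{\frac X2}\to\frac1{\sqrt2}.
\]
Hence $y\sim t^2/2$ and $v\sim(4\sigma)^{-1/2}\sim(8\ln t)^{-1/2}$.
Integrating gives $a$, and shows that $\pd=O(a^{-3})$ is integrable.
This is Type E.

In Types E and S we have $\chi=(2+2h-\kappa X)/D\to0$, so $\ddot a/a$ is
bounded as well as $K$. Only in Type E does $\phi$ remain bounded.
Combining these facts with Result~1 gives our second result.

\begin{result}
An outgoing solution on which $\lambda e^\phi$ is bounded to the future
is of Type C if $M$ becomes negative, and of Type E or S otherwise. A
closed solution on which $\phi$ is bounded is non-singular if and only
if $\sigma$ changes sign. It is then of Type E in both time directions:
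it contracts from infinite size, bounces, and expands forever, with
bounded curvature.
\end{result}

Type C occurs for an open set of data. Indeed, if $M<0$ and $Y<0$ at one
outgoing instant, then (\ref{Y}) keeps $Y$ negative. So $q<0$ and $L$ is
bounded. Such data are obtained by taking $\sigma>0$, $v<0$, $p>0$ small
and $q$ large and negative, with $a$ fixed by (\ref{con}).

\section{Initial Conditions}

We now convert these statements about whole trajectories into conditions
on initial data. It is convenient to regard $L\ge0$ as a coordinate,
obeying $\dot L=L\pd$, so that the theory with $\lambda=0$ forms a
boundary of the phase space.

\emph{Type E is an open condition, including at this boundary.} Take a
solution of Type E, with $L<B$ and $|q|<B$ at late times. By
(\ref{logs}), $p\to\infty$. Given $\varepsilon>0$, choose $\sigma_1$ so
that $1/y<\varepsilon$ and $\kappa<1+\varepsilon$ for
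$\sigma\ge\sigma_1$, and so that at $\sigma_1$
\[
v>0,\qquad M,\ b,\ 1/p<\varepsilon,\qquad L,\ |q|<B,\qquad
|X-1|<\tfrac14 .
\]
All nearby solutions satisfy the same inequalities at $\sigma_1$. Follow
one of them for as long as
\begin{equation}
v>0,\qquad L,\ |q|<2B,\qquad |X-1|<\tfrac14 .
\label{boot}
\end{equation}
On this interval $v$, $n$ and $b$ are less than $\varepsilon$. By
(\ref{small}) and the definitions, $1-\zeta$, $1/(Ky)$, $\gamma$ and $h$
are $O(\varepsilon)$, with constants depending only on $B$. Thus
$\alpha$ and $\beta$ equal $1+O(\varepsilon)$, and for small
$\varepsilon$ equation (\ref{X}) prevents $|X-1|$ from reaching $1/4$.

Equation (\ref{logs}) gives $(\ln a)'\ge1/3$, so $v$ cannot vanish. It
also gives $(\ln p)'\ge1/2$, so $\int d\sigma/p\le2\varepsilon$ and
$\phi$ changes by $O(\varepsilon)$. Finally, $\int d\sigma/y$ and
$\int\kappa n\,d\sigma$ are at most $\varepsilon$, so by (\ref{Y}) both
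$Y$ and $q$ change by $O(\varepsilon)$. No inequality in (\ref{boot})
can therefore fail. Hence $M>0$, $L$ is bounded and $a\to\infty$, so the
solution is of Type E. We also note that $K$, $\sd^2$ and $\pd^2$ are
$O(\varepsilon)$ for all $\sigma\ge\sigma_1$.

\medskip
By Result~1, no non-singular solution is lost if we prescribe the data
at $\sigma=0$. We specify $a_0$, $\dot a_0$, $\pd_0$ and $L_0$, and take
the root $\sd_0>0$ of the constraint. First let $L_0=0$, so that $q$ is
constant, and assume that
\begin{equation}
a_0|\pd_0|\left(1+\frac{2a_0}{\sqrt{|\delta|}}\right)<2\sqrt3 .
\label{suff}
\end{equation}
In particular $|q|b<1$ initially. While this remains true, the
constraint gives $p^2\ge v^2a^4+2N|v|yp$ whenever $v<0$. Hence, for
either sign of $v$,
\begin{equation}
b'\le\min\left(b,\frac{1}{2Ny}\right).
\label{bmin}
\end{equation}
Use the first bound up to the point $\sigma_2$ given by
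$e^{\sigma_2}=1+a_0/\sqrt{|\delta|}$, and the second bound thereafter.
Since $\kappa>1$ implies
$\int_{\sigma_2}^\infty d\sigma/y\le1/y(\sigma_2)$, we obtain from
(\ref{props})
\begin{equation}
\frac1{a^2}\le\frac{e^{\sigma_2}}{a_0^2}+\frac1{2y(\sigma_2)}
\le\frac1{a_0^2}\left(1+\frac{2a_0}{\sqrt{|\delta|}}\right).
\label{amin}
\end{equation}
By (\ref{suff}), this keeps $|q|b$ below a constant smaller than one, so
the estimate holds for all later times. Types C and S are thereby
excluded. The past is treated by the reflection
$(t,\sigma)\to(-t,-\sigma)$. Both ends are of Type E, and by openness
they remain so for small $L_0>0$.

Some restriction on $\pd_0$ is necessary. Let $L_0=0$ and
\begin{equation}
12/a_0^2<\pd_0^2<12K_0 ,
\label{nec}
\end{equation}
where the upper bound only says that $\sd_0\ne0$. The lower bound says
that $a_0^2<|q|$, and the constraint forbids $v=0$ while $a^2<|q|$. In
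one time direction, therefore, $a$ decreases throughout, and that end
must be of Type C. In this direction $M$ becomes negative, a property
which persists for small $L_0>0$. By statement (a) of Section~3, these
solutions end in finite time.

\medskip
We can also bound the curvature of the bounces. Return to $L_0=0$ with
(\ref{suff}), and note that $K'=Nb'(1+\chi)$. When $v<0$ we have
$G\ge1$ and so $\chi\le2$. Then (\ref{bmin}) gives
$K'\le\min(3K,3/(2y))$. When $v\ge0$ we have $G\le1$, and
\[
K'\le\frac{vN}{p}\,\frac{W''\sd^2}{2D}=\frac{\kappa K(1-G)}{D}
\le\frac{\sqrt2\,\kappa}{y},
\]
because $D^2\ge K^2y^2/2$. If in addition $KW''\le1$, then $\chi\ge0$
and $K'\le0$.

Thus $K+3/(2y)$ never increases, and $K'\le3K$ as long as $KW''\le1$. By
(\ref{props}), $W''\le c_0|\delta|e^\sigma$ for a numerical constant
$c_0$. Suppose that $c_0|\delta|K_0\le1/16$, and define $\sigma_3$ by
$e^{-4\sigma_3}=c_0|\delta|K_0$. Then $K\le K_0e^{3\sigma}$ up to
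$\sigma_3$, and at all times
\[
K\le K_0e^{3\sigma_3}+\frac{3}{2y(\sigma_3)}
\le\left(\frac1{c_0}+6\right)\frac{e^{-\sigma_3}}{|\delta|}.
\]

The dilaton obeys $\pd^2=12q^2b^3\le12K$. For the modulus,
\[
\ddot\sigma=-3H\sd+\zeta\left(4/y-\kappa\sd^2\right).
\]
If $\sd\ge20\sqrt K$, then (\ref{Dbound}) gives $G\ge100$ and
$Ky\ge0.495\sqrt G$. Hence $\zeta>0.19$ and $4/y\le\sd^2/400$, while
$3|H|\le0.15\,\sd$, so $\ddot\sigma<0$. As $\sd_0\le2\sqrt{K_0}$, we
conclude that $\sd\le20\sup\sqrt K$. Altogether, for a numerical
constant $C_0$,
\begin{equation}
H^2+\frac1{a^2},\quad \sd^2,\quad \pd^2\ \le\
C_0\left(\frac{K_0}{|\delta|^3}\right)^{1/4}
\qquad\text{for all }t.
\label{curv}
\end{equation}
After doubling $C_0$, this persists for small $L_0>0$. We use continuous
dependence for $|\sigma|\le\sigma_1$ and the $O(\varepsilon)$ bounds
beyond. The same argument bounds $\phi-\phi_0$ uniformly as $L_0\to0$.

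\begin{result}
The bounces that are of Type E at both ends form an open set. For data
at $\sigma=0$ obeying (\ref{suff}), with any value of $\dot a_0$, the
solution lies in this set whenever $\lambda e^{\phi_0}$ is below a
positive threshold, which is uniform on compact sets of such data. If
also $|\delta|K_0\le1/(16c_0)$, then (\ref{curv}) holds for small enough
$\lambda e^{\phi_0}$. For data obeying (\ref{nec}) and small enough
$\lambda e^{\phi_0}$, there is a curvature singularity at finite proper
time.
\end{result}

Easther and Maeda proposed, as a rough test of the one-loop
approximation, that $H$, $\pd$, $\sd$, $e^\phi$ and $1/a$ should always
be smaller than unity. Taking $K_0$ and then $e^{\phi_0}$ small in
Result~3 shows that an open set of bounces passes this test by any
desired margin.

For the data of their Figure~1, the left hand side of (\ref{suff}) is
about $0.18$, well below $2\sqrt3$. We have not computed the threshold
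on $\lambda e^{\phi_0}$, however, so we do not claim that it covers
their particular choice $\lambda=1$, $\phi_0=-3$.

\section{General Couplings}

Finally, we omit the dilaton by setting $q=L=0$, and let $W$ be any
smooth function such that
\begin{equation}
W''\ge0,\qquad \sigma W'>0\ \ (\sigma\ne0),\qquad
|W'|\ge c|\sigma|^{1/3}\ \ (|\sigma|\text{ large}).
\label{class}
\end{equation}
This class contains the string coupling and all positive even powers of
$\sigma$. Equations (\ref{con}) to (\ref{U}), equation (\ref{sig}) and
the continuation argument of Section~3 do not depend on the form of $W$.
The class is preserved by $\sigma\to-\sigma$, and the constraint now
forbids $p=0$. It is therefore enough to study the future of a solution
with $p>0$.

Whenever $vy<0$, the constraint gives $p>2N|vy|$, so that $|n|>2|Q|$.
Hence $M$ always has the sign of $\sigma$.

Suppose that $\sigma$ becomes positive. Then $|Q|<M$ and $M$ does not
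increase, so $v$ is bounded. Also $b'\le1/(2y)$. Assume that
(\ref{complete}) fails. Since $\dot a$ is bounded, $a$ is then bounded
and $\int a\,dt$ converges. By (\ref{U}), $U$ is bounded, and so is
$J=(U+a^4v)/N$. If $\sigma$ were bounded, $K$ would be bounded and
(\ref{complete}) would hold. So $\sigma\to\infty$ and
$b\le C\sigma^{2/3}$. But then
\[
\int^{t_+}a\,dt=\int^\infty\frac{y\,d\sigma}{2Jb^2}
\ge c\int^\infty\frac{d\sigma}{\sigma}=\infty,
\]
a contradiction. The solution is therefore future complete.

Suppose instead that $\sigma$ stays negative, so that $M\le-m$ for some
$m>0$. When $v>0$ the constraint gives $p^2\ge Na^4$, and hence
$(\ln a)'\le1/2$. As the range of $\sigma$ is finite, $a$ is bounded and
has finite total variation. The total time spent with $Q\le-m/2$ is thus
finite. At all other times $|n|=Q-M>m/2$, so either $v\ge0$ or
$|v|\le|Q|\le|n|$. In both cases the constraint gives $a^4\le3p^2$, so
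$\sd\ge2/(\sqrt3\,a)\ge c$. These times also have finite total duration.
Hence $t_+<\infty$, and $K$ is unbounded.

\begin{result}
For the modulus alone, with any coupling obeying (\ref{class}), a closed
FRW solution is causally geodesically complete if and only if $\sigma$
passes through zero. Every other closed solution is complete in one time
direction, and reaches a curvature singularity at finite proper time in
the other.
\end{result}

For closed universes and the couplings (\ref{class}), this proves the
conjecture of Ref.~\cite{KRT} in the sense of geodesic completeness. The
symmetry under $\sigma\to-\sigma$ assumed there is not needed.

\section{Discussion}

We have characterized the non-singular closed solutions of the one-loop
action with $\delta<0$, and proved that bounces of the kind found
numerically by Easther and Maeda exist and fill an open set. Each
non-singular solution carries the modulus monotonically between the two
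dual limits $\sigma=\pm\infty$. The role of the self-dual point, noticed
for flat space in Ref.~\cite{ART}, thus extends to the closed universe
with a dynamical dilaton.

For the string coupling without the dilaton, Results~2 and~4 settle the
recollapse problem raised in Ref.~\cite{EM}. No closed solution has both
a big bang and a big crunch, and every solution that starts from a
singularity eventually grows as $t/\sqrt{8\ln t}$. The dilaton cannot
always be ignored, though. As (\ref{nec}) shows, its kinetic energy can
prevent the bounce however small its coupling to the Gauss-Bonnet term
may be.

Several questions remain within the FRW system. The limits on $\pd_0$
in (\ref{suff}) and (\ref{nec}) agree when $a_0\ll\sqrt{|\delta|}$, but
leave a gap for larger universes. We have not shown that Type S is
realized. Nor have we found the end states with unbounded
$\lambda e^\phi$, although Result~1 applies to them.

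The stability established here is stability among homogeneous and
isotropic solutions. Tensor modes propagate with squared speed
$(1-\ddot F)/G$ \cite{SP}, which by (\ref{Fdd}) equals $2\chi-3$. This
is at most $-3$ at a minimum of $a$, and tends to $-3$ in Type E. The
bounces therefore share the tensor instability found in the flat case by
Kawai, Sakagami and Soda \cite{KSS}. In the same vein, Yajima, Maeda and
Ohkubo \cite{YMO} found no non-singular Bianchi IX solutions
numerically. A realistic bounce will need further terms in the action.

\end{document}
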